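\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{letteredtheorem}{Theorem}
\renewcommand{\theletteredtheorem}{\Alph{letteredtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\val}[1]{\langle #1\rangle}

\title[The action of the Morava stabilizer group at all heights]{The action of the Morava stabilizer group on the coefficients of Morava $E$-theory at all heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an exact closed formula, at every height and every prime, for the action of the Morava stabilizer group on the coefficient ring of Morava $E$-theory. The formula is a sum over rooted trees in which the children of a vertex may be arranged in a necklace. It has no denominators: each tree contributes a root of unity times a monomial in $p,u_1,\dots,u_{h-1}$, so the formula can be reduced modulo $p$ term by term. The same construction gives the action on every level of the Lubin--Tate tower, for formal modules over any nonarchimedean local field. This extends, and corrects, a height $2$ formula of Salch.
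\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The automorphism group of a formal group of height $h$ acts on its Lubin--Tate deformation ring. The action is easy to define and hard to write down. Salch \cite{Sal} recently proposed a closed formula for it at height $2$, as a sum over labelled trees, and left open what should replace those trees at greater heights. We answer that question with a formula which holds at all heights and primes, and whose summands are individually integral.

The results are Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}. We first describe what was known and why such a formula is wanted.

\subsection{History of the problem}

Let $\GG$ be the Honda formal group law of height $h$ over $\FF_{p^h}$, and let $W=W(\FF_{p^h})$. The Lubin--Tate ring of $\GG$ is $R=W[[u_1,\dots,u_{h-1}]]$, where the $u_j$ are the Hazewinkel coordinates. Write $\mm$ for its maximal ideal. Morava $E$-theory has coefficient ring $E_*=R[u^{\pm1}]$. Each element of the stabilizer group $\Aut(\GG)$ has a unique expansion
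\[ g=\omega_0+\omega_1S+\omega_2S^2+\cdots,\qquad \omega_s\in W,\quad \omega_s^{p^h}=\omega_s,\quad \omega_0\ne0, \]
where $S$ is the Frobenius endomorphism. The problem is to express $g.u_j$ and $g.u$ in terms of the digits $\omega_s$. The earlier work is as follows.

\begin{itemize}
\item Devinatz--Hopkins \cite{DH} and Gross--Hopkins \cite{GH} linearize the action at every height, using coordinates which are power series in the $u_j$ with unbounded denominators. This determines the action implicitly.
\item Chai \cite{Chai} computes leading terms modulo $p$ at every height. Kohlhaase \cite{Koh} gives approximations modulo $(p)+\mm^{p+2}$.
\item At height $2$, approximations modulo $p$ and a power of $u_1$ are given by Henn--Karamanov--Mahowald \cite{HKM}, Lader \cite{Lad}, Kohlhaase \cite{Koh} and Peterson--VanKoughnett \cite{PV}.
\item Davis \cite{Dav} gives recursive approximations modulo $(p,u_1,\dots,u_{h-2})$. He solves them for $h=3$ and odd $p$, modulo $u_2^{2p^2+p+1}$.
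\item Salch \cite[Theorems A and B]{Sal} states closed formulas at height $2$. The summands have powers of $p$ in their denominators, which cancel only in the total.
\end{itemize}

The last of these is the closest to our work, and the idea of summing over trees is taken from it. It needs a correction, however. Its formula for $(\alpha_0+\alpha_1S).u_1$ has constant term zero, whereas the true constant term is nonzero whenever $\alpha_1\neq0$. We prove this in Section \ref{sec:two}, where we also show that the constant term is not an algebraic function of $\alpha_1$. Thus exact coefficients cannot in general be finite sums of the kind used in \cite{Sal}.

\subsection{Motivations for the problem}

The continuous cohomology of $\Aut(\GG)$ with coefficients in $E_*$ is the input to the descent spectral sequence for the $K(h)$-local sphere \cite{DH2}. One usually approaches it through the quotients $E_*/(p,u_1,\dots,u_{n-1})$, as in \cite{HKM,PV}. A formula with $p$ in its denominators cannot be reduced to these quotients until the cancellation has been carried out, so it is desirable to have a formula in which this has been done in advance.

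In arithmetic geometry one also needs the action on the Drinfeld level covers of $\mathrm{Spf}\,R$. Even for the base of that tower, and even in equal characteristic, Weinstein \cite[\S2.2]{Wei} remarks on the difficulty of making the action of $1+S$ explicit.

\subsection{The main results}

Here we state the results for formal groups. Theorems \ref{thmA} and \ref{thmB} are proved below for formal modules over the ring of integers of any nonarchimedean local field.

Put $u_0=p$ and $u_h=1$. For a sequence $I=(i_1,\dots,i_r)$ with entries in $\{0,\dots,h\}$, put
\[ |I|=r,\qquad \Sigma I=i_1+\dots+i_r,\qquad u_I=u_{i_1}u_{i_2}^{p^{i_1}}\cdots u_{i_r}^{p^{i_1+\dots+i_{r-1}}}. \]
We attach to $g$ a set of finite rooted trees, called \emph{necklace trees}. Each tree $T$ has a sign $\epsilon(T)$, an integer position $s(T)$, and a monomial $m(T)$, which is a root of unity times a product of powers of $u_0,\dots,u_{h-1}$. There are four kinds of vertex. In the following table, $\epsilon,m,s$ are the data of the principal child of the root.
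\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c|c}
\text{root}&\text{sign}&\text{monomial}&\text{position}\\ \hline
\text{leaf with label }n&+&\omega_n&n\\
\text{step with label }i&\epsilon&u_im^{p^i}&s+i-h\\
\text{necklace with label }I&-\epsilon\,\epsilon(w)&u_Im^{p^{\Sigma I}}m(w)^{p^{s+\Sigma I-|I|}}&s+\Sigma I+j-h\\
\text{conversion with label }I&-\epsilon&p^{-|I|}u_Im^{p^{\Sigma I}}&s+\Sigma I
\end{array}
\]
Besides its principal child, a necklace vertex has $p^{|I|}$ children $T'$, all of one negative position $j-h$, arranged in a cycle $w$. We write $\epsilon(w)=\prod\epsilon(T')$ and $m(w)=\prod(m(T')/\omega_0)$. A conversion vertex is allowed only when $p$ divides $m$, so its monomial is integral. The complete rules are in Definition \ref{def:trees}.

\begin{letteredtheorem}\label{thmA}
For every height $h$, every prime $p$ and every $g\in\Aut(\GG)$,
\[ g.u_j=\frac1{\omega_0}\sum_{s(T)=j-h}\epsilon(T)\,m(T)\quad(1\le j<h),\qquad g.u=u\sum_{s(T)=0}\epsilon(T)\,m(T), \]
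where $T$ runs over the necklace trees of $g$. For each $N$, only finitely many summands lie outside $\mm^N$.
\end{letteredtheorem}

Modulo $(p,u_1,\dots,u_{n-1})$ one simply discards the trees which have a conversion vertex, or an entry less than $n$ in the label of a step or necklace vertex. The coefficient of each monomial in $u_n,\dots,u_{h-1}$ is then a finite sum. The Galois group acts on $W$ and fixes $u$ and the $u_j$, so Theorem \ref{thmA} also describes the extended stabilizer group.

Allowing one more kind of leaf, with monomial $x$, leads to the \emph{marked trees} of Definition \ref{def:marked}.

\begin{letteredtheorem}\label{thmB}
The action of $g$ on the coordinate $x$ of the universal deformation is
\[ g.x=\frac1{\omega_0}\sum_{T\text{ marked}}\epsilon(T)\,m(T). \]
Substituting the coordinates of the universal Drinfeld level structure for $x$ gives the action of $g$ on every level of the Lubin--Tate tower.
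\end{letteredtheorem}

The tree sums contain cancellation, and listing the trees is not an efficient way to calculate. Modulo $p$ they can be packaged in a single equation. Let $\phi$ be the endomorphism of $R$ which is the Frobenius on $W$ and sends $u_j$ to $u_j^p$ for $1\le j<h$. Put
\[ \theta_0(z)=z,\qquad \theta_k(z)=p^{-k}\bigl(z^{p^k}-\phi(z)^{p^{k-1}}\bigr)\quad(k\ge1). \]
These lie in $R$, because $\phi(z)\equiv z^p$ modulo $p$. Let $R[[\tau]]$ be the skew power series ring with $\tau r=\phi(r)\tau$. Put $U=\sum_{i=1}^hu_i\tau^i$ and $J=(u_1,\dots,u_{h-1})$.

\begin{letteredtheorem}\label{thmC}
There are unique $v_1,\dots,v_{h-1}\in J$ and $B=\sum_{s\ge0}b_s\tau^s$, with $b_s\in\omega_s+J$, such that
\begin{equation}\label{eq:skew}
UB=B\tau^h+\sum_{j=1}^{h-1}\sum_{k\ge0}(U^kB\tau^{-k})\,\theta_k(v_j)\,\tau^{k+j}.
\end{equation}
They satisfy $g.u_j\equiv v_j$ and $g.u\equiv b_0u$ modulo $p$.
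\end{letteredtheorem}

Corollary \ref{cor:low} solves this equation modulo $(p)+\mm^{2p}$ at every height.

The proof of Theorem \ref{thmA} does not use the period map. As in \cite{HKM,Lad,Dav}, we construct the isomorphism of deformations which lifts $g$. There are three steps.
\begin{enumerate}
\item Characterize the logarithm of this isomorphism by a functional equation.
\item Expand each side of the equation as a sum of logarithms of integral series. The difficulty is to expand $\log(zX)$ when $z$ is itself a sum, and necklaces do this without introducing denominators.
\item Sort the trees by their roots, and check that the tree sum satisfies the equation.
\end{enumerate}

\subsection{Conventions}
\begin{itemize}
\item $A$ is a complete discrete valuation ring of either characteristic, with uniformizer $\pi$ and finite residue field $\FF_q$ of characteristic $p$. Formal groups are the case $A=\ZZ_p$, $\pi=q=p$.
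\item $W$ is the unramified extension of $A$ of degree $h\geq1$, and $R=W[[u_1,\dots,u_{h-1}]]$. We put $u_0=\pi$ and $u_h=1$, and we define $u_I$ as above with $q$ in place of $p$.
\item A \emph{monomial} is an element $\zeta u_0^{e_0}\cdots u_{h-1}^{e_{h-1}}$ with $\zeta^{q^h-1}=1$ and all $e_i\geq0$. Its \emph{degree} is $\sum e_i$.
\item $\Lambda$ is the set of finite sequences in $\{0,\dots,h\}$ in which no zero comes after a nonzero entry. It includes the empty sequence. The subset $\Lambda^+$ consists of the nonempty sequences with no zeros.
\item The letters $v_j$ denote candidates for $g.u_j$, and not generators of $BP_*$.
\end{itemize}

\section{Review of Lubin--Tate theory}

Let $\log X=\sum_{n\ge0}\ell_nX^{q^n}\in R[1/\pi][[X]]$ be the series determined by Hazewinkel's functional equation
\begin{equation}\label{eq:haz}
\pi\log X=\pi X+\sum_{i=1}^h\log\bigl(u_iX^{q^i}\bigr).
\end{equation}
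Iterating this equation gives
\begin{equation}\label{eq:log}
\log X=X+\sum_{I\in\Lambda^+}\pi^{-|I|}u_IX^{q^{\Sigma I}},
\end{equation}
so $\pi^n\ell_n\in R$. Write $\exp$ for the inverse series. Since $q^n-1\ge n$, the series $\pi^{-1}\log(\pi X)$ has coefficients in $R$ and linear coefficient $1$. Its inverse is therefore integral too, that is,
\begin{equation}\label{eq:exp}
\exp(\pi X)\in\pi R[[X]].
\end{equation}

We use the following standard facts \cite{LT,Dri,Haz,GH}. The formal $A$-module $F$ with logarithm $\log$ is defined over $R$. Its reduction modulo $\mm$ is the Honda formal module $\GG$, for which $[\pi](X)=X^{q^h}$, and $F$ is a universal deformation of $\GG$. Every $g\in\Aut(\GG)$ is uniquely a formal sum $\sum^{\GG}_{s\ge0}\omega_sX^{q^s}$ with $\omega_s\in\FF_{q^h}$ and $\omega_0\ne0$. We identify the $\omega_s$ with their Teichm\"uller lifts.

For $v=(v_1,\dots,v_{h-1})$ with $v_j\in\mm$, let $F_v$ and $\log_v$ be obtained by substituting $v_j$ for $u_j$. By universality, for each $g$ there is a unique pair $(v,f_g)$ in which $f_g\colon F_v\to F$ is an isomorphism over $R$ that reduces to $g$. The action of $g$ is the continuous $W$-algebra automorphism given by
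\begin{equation}\label{eq:action}
g.u_j=v_j,\qquad g.u=f_g'(0)\,u,\qquad g.x=f_g^{-1}(x).
\end{equation}
Here $x$ is the coordinate on $F$. The action on $R[u^{\pm1}]$ is the one used in \cite{DH,Sal}.

\begin{lemma}\label{lem:crit}
Let $v_1,\dots,v_{h-1}\in\mm$ and $v_h=1$. Suppose that $f\in XR[[X]]$ reduces to $g$, and that $Y=\log f$ has the form $\sum_{n\ge0}y_nX^{q^n}$ and satisfies
\begin{equation}\label{eq:crit}
\pi Y(X)=\pi y_0X+\sum_{j=1}^hY\bigl(v_jX^{q^j}\bigr).
\end{equation}
Then $f=f_g$, $g.u_j=v_j$ and $g.u=y_0u$.
\end{lemma}
\begin{proof}
Equation \eqref{eq:crit} determines $y_1,y_2,\dots$ from $y_0$, and $y_0\log_v$ satisfies it. Hence $\log f=y_0\log_v$, so $f$ is a homomorphism $F_v\to F$. It is an isomorphism because $y_0=f'(0)$ is a unit. Now apply the uniqueness of $(v,f_g)$.
\end{proof}

\section{From sums to necklaces}

\begin{definition}
A \emph{term} $t$ consists of a sign $\epsilon=\pm1$, a monomial $m$, an integer position $s>-h$, and a colour, black or white. The monomial of a white term must be divisible by $\pi$. The \emph{value} of $t$ is
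\[ \val t=\begin{cases}\epsilon\log(mX^{q^s})&\text{if $t$ is black,}\\ \epsilon\, mX^{q^s}&\text{if $t$ is white.}\end{cases} \]
It is a formal sum $\sum_{n>-h}y_nX^{q^n}$ with $y_n\in R[1/\pi]$. The \emph{degree} of $t$ is the degree of $m$.
\end{definition}

In Cartier theory, black terms correspond to the curves $\pm mX^{q^s}$. White terms exploit the divided powers on $(\pi)$, much as the logarithmic coordinates in \cite{Zink} do. We will not need either interpretation.

Call a family of terms \emph{locally finite} if, for all $d$ and $s$, only finitely many members have degree at most $d$ and position at most $s$. The coefficient of $X^{q^n}$ in $\val t$ is zero if $t$ has position greater than $n$, and it always lies in $\pi^{-n-h}\mm^{\deg t}$. So the values of a locally finite family can be summed, in any order.

Say that $I\in\Lambda$ \emph{fits} $t$ if $t$ is black or every entry of $I$ is zero. In that case let $It$ be the term with sign $\epsilon$, monomial $u_Im^{q^{\Sigma I}}$ and position $s+\Sigma I$. It is white if $t$ is white or $I$ contains a zero, and black otherwise.

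\begin{lemma}\label{lem:pi}
For $r\geq0$ we have $\pi^r\val t=\sum_I\val{It}$, where $I$ runs over the sequences of length $r$ in $\Lambda$ which fit $t$.
\end{lemma}
\begin{proof}
For $r=1$ this is clear if $t$ is white, and it is \eqref{eq:haz} evaluated at $mX^{q^s}$ if $t$ is black. Suppose that $I$ fits $t$. Then $(i)$ fits $It$ exactly when the concatenation $(i,I)$ lies in $\Lambda$ and fits $t$, and in that case $(i)(It)=(i,I)t$. The lemma follows by induction on $r$.
\end{proof}

\begin{definition}
An \emph{alphabet} is a set whose elements, called letters, each have a sign and a monomial. A \emph{necklace} $w$ is a nonempty word in the letters, taken up to rotation. Write $|w|$ for its length, and $\epsilon(w)$ and $m(w)$ for the products of the signs and of the monomials of its letters. A necklace is \emph{primitive} if it is not a repetition of a shorter word. It is \emph{admissible} if $|w|$ is a power of $p$ and either
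\begin{itemize}
\item $w$ is primitive, or
\item $p=2$ and $w=w'w'$, where $w'$ is primitive and $\epsilon(w')=-1$.
\end{itemize}
\end{definition}

For the rest of this section, fix an alphabet whose letters have positive degree, with finitely many of each degree. Let $z\in\mm$ be the sum of the signed monomials of its letters. The next lemma is a signed form of the classical counting argument which relates necklaces to Witt vectors; see Metropolis--Rota \cite{MR}.

\begin{lemma}\label{lem:neck}
If $N$ is a power of $p$, then
\[ z^N=\sum_{\substack{w\text{ admissible}\\|w|\le N}}|w|\,\epsilon(w)\,m(w)^{N/|w|}. \]
\end{lemma}
\begin{proof}
Expand $z^N$ as a sum over words of length $N$. Each such word is a repetition of one of the $d$ rotations of a unique primitive necklace $w$, whose length $d$ divides $N$. So $w$ contributes $d\,\epsilon(w)^{N/d}m(w)^{N/d}$. This is the stated summand unless $\epsilon(w)=-1$ and $N/d$ is even. In that case $p=2$, and
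\[ d\,m(w)^{N/d}=-d\,m(w)^{N/d}+2d\,m(ww)^{N/2d} \]
is the sum of the stated summands for $w$ and $ww$.
\end{proof}

In $A$ write $p^k=\sum_{r\ge0}c_{k,r}\pi^r$, with $c_{k,r}^q=c_{k,r}$. Then $c_{k,r}=0$ for $r<k$, and $c_{0,r}=0$ for $r>0$. When $\pi=p$, the only nonzero digit of $p^k$ is $c_{k,k}=1$. In equal characteristic, $c_{k,r}=0$ for all $k\geq1$.

Let $t$ be a term of position $s\ge0$, let $w$ be an admissible necklace of length $p^k$, and let $I\in\Lambda$. Call $(t,w,I)$ \emph{compatible} if
\[ I\text{ fits }t,\qquad c_{k,|I|}\ne0,\qquad q^{s+\Sigma I}\ge p^k. \]
Then define $t*_Iw$ to be the term with the colour and position of $It$, with sign $\epsilon(t)\epsilon(w)$, and with monomial
\[ c_{k,|I|}\,u_I\,m(t)^{q^{\Sigma I}}\,m(w)^{q^{s+\Sigma I}/p^k}. \]
As $t$ runs over a locally finite family and $w,I$ vary, these terms again form a locally finite family. Indeed, the degree of $t*_Iw$ bounds the degrees of $t$ and $m(w)$ and the number of zeros in $I$, while its position bounds $s$ and $\Sigma I$.

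\begin{proposition}\label{prop:subst}
For a term $t$ of nonnegative position,
\[ \val t(zX)=\sum_{(t,w,I)\text{ compatible}}\val{t*_Iw}. \]
\end{proposition}
\begin{proof}
For $Y=\sum_{n\ge0}y_nX^{q^n}$ put
\[ \Theta_wY=\epsilon(w)\sum_{q^n\ge|w|}y_n\,m(w)^{q^n/|w|}X^{q^n}. \]
Lemma \ref{lem:neck} says that $Y(zX)=\sum_w\Theta_w(|w|Y)$, summed over admissible $w$. If $|w|=p^k$, Lemma \ref{lem:pi} gives $|w|\val t=\sum_Ic_{k,|I|}\val{It}$. It remains to compute $c_{k,|I|}\Theta_w\val{It}$ when $c_{k,|I|}\neq0$. Let $m'$ and $s'$ be the monomial and position of $It$.

If $It$ is white, the result is $\val{t*_Iw}$ when $q^{s'}\ge p^k$, and zero otherwise.

If $It$ is black, then $I$ has no zeros, so $s'\ge|I|\ge k$. The triple is therefore compatible, and $\Theta_w$ deletes no coefficient of $\val{It}$. Hence
\[ \Theta_w\log\bigl(m'X^{q^{s'}}\bigr)=\epsilon(w)\log\bigl(m'\,m(w)^{q^{s'}/p^k}X^{q^{s'}}\bigr). \]
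Finally $c\log X=\log(cX)$ whenever $c^q=c$, so the result is again $\val{t*_Iw}$.
\end{proof}

\section{The closed formula for the action of $\Aut(\GG)$ on $u_j$ and $u$}

Fix $g\in\Aut(\GG)$, with digits $\omega_s$.

\begin{definition}\label{def:trees}
The \emph{necklace trees} of $g$ are the finite trees generated by the four rules below. Each tree carries a term, and we apply the vocabulary of terms to trees. For $1\le j<h$, let $\mathcal X_j$ be the alphabet whose letters are the trees $T$ of position $j-h$, with signs $\epsilon(T)$ and monomials $m(T)/\omega_0$.
\begin{enumerate}
\item[(L)] For each $s\ge0$ with $\omega_s\ne0$ there is a \emph{leaf} $L_s$. It is black, with sign $+1$, monomial $\omega_s$ and position $s$.
\item[(P)] A \emph{step vertex} has a label $i\in\{0,\dots,h\}$ and one child $T$ with $s(T)\ge0$. We require that $(i)$ fit $T$ and that $s(T)+i\ge1$. The case in which $i=h$ and $T$ is a leaf is excluded. The term of the new tree is $(i)T$, with its position lowered by $h$.
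\item[(N)] A \emph{necklace vertex} has a label $I\in\Lambda$, a principal child $T$ with $s(T)\ge0$, and further children forming an admissible necklace $w$ in one of the alphabets $\mathcal X_j$. We require that $(T,w,I)$ be compatible. The case in which $|w|=1$ and $T=L_0$ is excluded. The term of the new tree is $T*_Iw$, with its sign reversed and its position lowered by $h-j$.
\item[(C)] A \emph{conversion vertex} has a label $I\in\Lambda^+$ and one child $T$, which is white and has $s(T)<0$. The new tree is white, with sign $-\epsilon(T)$, monomial $\pi^{-|I|}u_Im(T)^{q^{\Sigma I}}$ and position $s(T)+\Sigma I$.
\end{enumerate}
Distinct trees count as distinct letters even when their terms agree.
\end{definition}

All positions exceed $-h$. The next lemma shows, in particular, that (C) does produce a monomial divisible by $\pi$. Examples are listed in Appendix \ref{app}.

\begin{lemma}\label{lem:finite}
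The monomial of a tree is a multiple of the monomial of each child of its root, and has strictly greater degree. The family of all necklace trees of $g$ is locally finite.
\end{lemma}
\begin{proof}
We prove the first assertion by induction on the number of vertices. By the inductive hypothesis, a child which is not a leaf has positive degree. This applies to all letters, since they have negative position. Divisibility is clear for (P) and (N).

In (P), the degree increases if $i<h$, because $u_i$ has degree one. If $i=h$, a positive degree is multiplied by $q^h$.

In (N), the degree is at least $\deg T+\deg m(w)$. This exceeds $\deg T$. It also exceeds the degree of each letter, unless $|w|=1$ and $T$ is a leaf $L_s$. In that case $s\ge1$, and the degree is $q^s$ times that of the letter.

In (C), write $m=m(T)=\pi m'$ and $n=\Sigma I\geq|I|$. The new monomial is
\begin{equation}\label{eq:conv}
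m\cdot u_I\,\pi^{q^n-1-|I|}\,(m')^{q^n-1}.
\end{equation}
The exponent $q^n-1-|I|$ is nonnegative, and it is positive unless $I=(1)$. In that case $u_I=u_1$ has degree one, because negative positions occur only when $h\ge2$.

For the second assertion we show, by induction on $d$, that for every $s$ there are finitely many trees of degree at most $d$ and position at most $s$. There are finitely many such leaves. In any other such tree, the children of the root have degree less than $d$ and position at most $s+h$. The root has at most $d+1$ children. Its label has at most $d$ zeros, and the entries of the label have sum at most $s+h$. This leaves finitely many possibilities.
\end{proof}

The following theorem contains Theorem \ref{thmA}.

\begin{theorem}\label{thm:main}
For every $A$, every $h\geq1$ and every $g\in\Aut(\GG)$,
\[ g.u_j=\frac1{\omega_0}\sum_{s(T)=j-h}\epsilon(T)m(T)\quad(1\le j<h),\qquad g.u=u\sum_{s(T)=0}\epsilon(T)m(T), \]
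and $\log f_g=\sum_{s(T)\ge0}\val T$.
\end{theorem}
\begin{proof}
Let $v_j$ be the right-hand side of the first formula. It is the sum of the signed monomials of the alphabet $\mathcal X_j$, and it lies in $\mm$. Put
\[ Y=\sum_{s(T)\ge0}\val T,\qquad Z=\sum_{s(T)<0}\val T,\qquad Z'=\sum_{s(T)<0}\epsilon(T)\log\bigl(m(T)X^{q^{s(T)}}\bigr). \]
These sums converge by Lemma \ref{lem:finite}. The linear coefficient of $Y$ is $y_0=\sum_{s(T)=0}\epsilon(T)m(T)$. We verify the hypotheses of Lemma \ref{lem:crit}.

\emph{Integrality.} Let $s(T)\ge0$. If $T$ is black, then $\exp\val T$ is $m(T)X^{q^{s(T)}}$ or its inverse for the group law $F$. If $T$ is white, then \eqref{eq:exp} applies. In both cases $\exp\val T$ lies in $m(T)X^{q^{s(T)}}R[[X]]$. Hence the formal sum
\[ f={\sum_{s(T)\ge0}}^{\!\!F}\ \exp\val T \]
converges in $R[[X]]$, and $\log f=Y$. Only the leaves survive modulo $\mm$, so $f$ reduces to $g$.

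\emph{The functional equation.} Let $V$ be the shift $X^{q^n}\mapsto X^{q^{n+1}}$. The sum of the values of all trees is $Y+Z$. We compute it again, sorting the trees by their roots.

By Lemma \ref{lem:pi}, $\pi Y$ is the sum of $\val{(i)T}$ over all $T$ with $s(T)\ge0$ and all $(i)$ which fit $T$. The pairs with $s(T)+i=0$ contribute $\pi y_0X$. Since $\omega_s^{q^h}=\omega_s$, the excluded pair $(h,L_s)$ contributes $V^h\val{L_s}$. So the leaves and the trees of type (P) together contribute
\[ V^{-h}(\pi Y-\pi y_0X). \]

By Proposition \ref{prop:subst}, $Y(v_jX)$ is the sum of $\val{T*_Iw}$ over all compatible triples with $s(T)\geq0$ and $w$ a necklace in $\mathcal X_j$. In an excluded triple, $T=L_0$, the label $I$ is empty, and $w$ is a single tree $T'$ of position $j-h$. This triple contributes $\epsilon(T')\log(m(T')X)$. So the trees of type (N) contribute
\[ Z'-\sum_{j=1}^{h-1}V^{j-h}\bigl(Y(v_jX)\bigr). \]

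By \eqref{eq:log}, the trees of type (C) with a given child $T$ contribute
\[ \epsilon(T)\Bigl(m(T)X^{q^{s(T)}}-\log\bigl(m(T)X^{q^{s(T)}}\bigr)\Bigr). \]
The black trees contribute equally to $Z$ and to $Z'$. So the trees of type (C) contribute $Z-Z'$ in total.

Adding the three contributions and cancelling $Z$ gives
\[ Y=V^{-h}(\pi Y-\pi y_0X)-\sum_{j=1}^{h-1}V^{j-h}\bigl(Y(v_jX)\bigr). \]
Applying $V^h$ turns this into \eqref{eq:crit}.
\end{proof}

\section{The action of $\Aut(\GG)$ on the Lubin--Tate tower}

In this section monomials may also contain a power of $x$, which counts towards the degree. The arguments of Section 3 apply without change over $R[[x]]$.

\begin{definition}\label{def:marked}
The \emph{marked trees} of $g$ have a sign, a monomial and a colour, but no position. They form an alphabet $\mathcal X$, with signs $\epsilon(T)$ and monomials $m(T)/\omega_0$, and they are generated by three rules.
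\begin{enumerate}
\item[(L$'$)] There is one marked leaf. It is black, with sign $+1$ and monomial $x$.
\item[(N$'$)] Apply (N), with an unmarked necklace tree as the principal child and with $w$ a necklace in $\mathcal X$. Forget the resulting position.
\item[(C$'$)] Apply (C) to any white marked tree, ignoring positions.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:tower}
There are finitely many marked trees of each degree, and
\[ g.x=f_g^{-1}(x)=\frac1{\omega_0}\sum_{T\text{ marked}}\epsilon(T)m(T). \]
\end{theorem}
\begin{proof}
The monomial of every marked tree is divisible by $x$. As in Lemma \ref{lem:finite}, a tree has greater degree than each child of its root. For (C$'$) this follows from \eqref{eq:conv} even when $h=1$, since $x$ divides $m'$.

Consider a marked tree of degree $d$. If its root has type (N$'$), with principal child $T$, then $q^{s(T)+\Sigma I}\le d$, because $\deg m(w)\ge|w|$. Also $\deg T$, $|w|$ and the number of zeros in $I$ are at most $d$. If its root has type (C$'$), then $q^{\Sigma I}-\Sigma I\le d$. Finiteness follows from Lemma \ref{lem:finite} by induction on $d$.

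Let $x'$ be the right-hand side of the asserted formula, and let $Y=\log f_g$. Give a marked tree the value $\epsilon\log m$ if it is black, and $\epsilon m$ if it is white. Let $Z$ be the sum of these values, and let $Z'$ be the sum of $\epsilon\log m$ over all marked trees. Both sums converge coefficientwise in $R[1/\pi][[x]]$.

Apply Proposition \ref{prop:subst} to the alphabet $\mathcal X$ and to each summand of $Y$ in Theorem \ref{thm:main}. We may then set $X=1$, because every coefficient of $X^{q^n}$ is divisible by $x^{q^n}$. As in the proof of Theorem \ref{thm:main}, we find that the trees of type (N$'$) contribute $Z'-Y(x')$ to $Z$. Those of type (C$'$) contribute $Z-Z'$, and the leaf contributes $\log x$. Hence $Y(x')=\log x$, which means that $f_g(x')=x$.
\end{proof}

The ring which classifies deformations with a Drinfeld structure of level $\pi^n$ is generated over $R$ by the coordinates $x_1,\dots,x_h$ of the universal basis of $F[\pi^n]$ \cite[\S4]{Dri}. The element $g$ transports this basis to $F_v$ along $f_g$, so $g.x_i=f_g^{-1}(x_i)$. Theorem \ref{thmB} follows.

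\section{The action of $\Aut(\GG)$ modulo $p$}

\begin{corollary}\label{cor:mod}
Let $1\le n\le h$. Modulo $(u_0,\dots,u_{n-1})$, the sums for $g.u_j$ and $g.u$ may be restricted to the trees which have no conversion vertex, and in which every entry in the label of a step or necklace vertex is at least $n$. These trees are black. Each monomial in $u_n,\dots,u_{h-1}$ then has a finite sum of roots of unity as its coefficient.
\end{corollary}
\begin{proof}
An entry $i<n$ contributes a factor $u_i$, and a conversion vertex has monomial divisible by $\pi$. By Lemma \ref{lem:finite}, these factors pass to the root. In the remaining trees no vertex is white, and no monomial involves $u_0,\dots,u_{n-1}$. Local finiteness gives the last claim.
\end{proof}

From now on let $A=\ZZ_p$ and $\pi=p$.

\begin{proof}[Proof of Theorem \ref{thmC}]
Keep only the trees of Corollary \ref{cor:mod} with $n=1$. Let $b_s$ be the sum of $\epsilon(T)m(T)$ over those of position $s\geq0$, and let $\omega_0v_j$ be the sum over those of position $j-h$. Then $b_s\in\omega_s+J$ and $v_j\in J$, and the asserted congruences hold.

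The monomials of these trees satisfy $\phi(m)=m^p$. Let $\eta_k$ be the sum of $\epsilon(w)m(w)$ over the admissible necklaces of length $p^k$ in the retained letters of $\mathcal X_j$. Lemma \ref{lem:neck} gives
\[ v_j^{p^k}=\sum_{i\le k}p^i\phi^{k-i}(\eta_i). \]
Subtracting $\phi$ of the same identity for $k-1$ shows that $\eta_k=\theta_k(v_j)$.

Record a tree by $\epsilon(T)m(T)\tau^{s(T)}$. The total over all retained trees is $B+\omega_0\sum_jv_j\tau^{j-h}$. The leaves and the trees of type (P) contribute $UB\tau^{-h}$. The trees of type (N) contribute
\[ \omega_0\sum_jv_j\tau^{j-h}-\sum_{j,k}(U^kB\tau^{-k})\,\theta_k(v_j)\,\tau^{k+j-h}, \]
where the first sum accounts for the excluded case. This proves \eqref{eq:skew}.

For uniqueness, suppose that two solutions $(B,v)$ and $(B',v')$ agree modulo $J^d$, with $d\geq1$. We have $\phi(J^d)\subseteq J^{d+1}$, and $R/J^{d+1}$ is torsion-free. It follows that $\theta_k(v_j)\equiv\theta_k(v_j')$ modulo $J^{d+1}$ for $k\ge1$. Subtracting the two equations therefore leaves
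\[ (B-B')\tau^h+\omega_0\sum_{j<h}(v_j-v_j')\tau^j\equiv0\pmod{J^{d+1}}. \]
So the solutions agree modulo $J^{d+1}$, and by induction they are equal.
\end{proof}

A root of unity $\omega_0$ acts by $u\mapsto\omega_0u$ and $u_j\mapsto\omega_0^{p^j-1}u_j$. So for explicit calculations it is enough to treat the case $\omega_0=1$.

\begin{corollary}\label{cor:low}
Let $h\ge2$ and $\omega_0=1$, and put $\omega_s=0$ for $s<0$. Define
\[ \beta_n=\sum_{i=1}^hu_i\,\omega_{n-i}^{p^i},\qquad z_j=\beta_j/\beta_h,\qquad z_0=0, \]
and for $1\le j\le h$ put
\[ N_j=\beta_j+u_1(\beta_{h+j-1}-\omega_{j-1})^p-\beta_{h+1}z_{j-1}^p-u_1\theta_1(z_{j-1}). \]
Then $g.u\equiv N_hu$ and $g.u_j\equiv N_j/N_h$ modulo $(p)+J^{2p}$.
\end{corollary}
\begin{proof}
Let $(B,v)$ be the solution of \eqref{eq:skew}. Put $\xi_n=b_0v_n$ for $1\le n<h$, and $\xi_n=b_{n-h}$ for $n\ge h$. We have $\phi^2(J)\subseteq J^{p^2}$ and $\theta_k(v_j)\in J^{p^k}$. So modulo $J^{p^2}$, the coefficient of $\tau^n$ in \eqref{eq:skew} reads
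\[ \xi_n\equiv\beta_n+u_1\phi(b_{n-1}-\omega_{n-1})-b_1\phi(v_{n-1})-u_1\phi(b_0)\theta_1(v_{n-1}), \]
where the last two summands are present only for $2\le n\le h$. In particular, $b_s\equiv\beta_{s+h}$ and $v_j\equiv z_j$ modulo $J^p$. It follows that $\theta_1(v_j)\equiv\theta_1(z_j)$ modulo $J^{2p-1}$.

Substitute these congruences, together with $\phi(b_0)\equiv1$ modulo $J^p$, into the right-hand side. Since $p^2\ge2p$, and $\phi$ is the $p$th power map modulo $p$, we obtain $\xi_j\equiv N_j$ modulo $(p)+J^{2p}$ for $1\le j\le h$.
\end{proof}

For $h=2$, the corollary gives, modulo $(p,u_1^{2p})$,
\[ \frac{g.u}{u}\equiv1+\omega_1^pu_1-\omega_1u_1^p+(\omega_2-\omega_2^p)u_1^{p+1}+u_1^{p+1}\sum_{i=1}^{p-1}\frac{(-1)^{i-1}}{i}(\omega_1^pu_1)^i. \]
This agrees with \cite[\S1.6]{PV}. In terms of trees, the truncated logarithm at the end comes from the necklaces of length $p$.

\section{Comparison with the height $2$ formula}\label{sec:two}

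Let $h=2$, and write $g=\alpha_0+\alpha_1S$ with $\alpha_0,\alpha_1\in W$. The periods of $F$ are $\lambda_0=\lim p^n\ell_{2n}$ and $\lambda_1=\lim p^{n+1}\ell_{2n+1}$. They converge on the open unit disc and have no common zero there, and the period map $z=\lambda_1/\lambda_0$ to $\mathbb P^1$ has infinite fibres \cite[\S\S23, 25]{GH}. By \cite{DH},
\begin{equation}\label{eq:period}
z(g.u_1)=\frac{\overline\alpha_0\,z+p\alpha_1}{\overline\alpha_1\,z+\alpha_0},
\end{equation}
where the bar denotes Galois conjugation.

The recursion in \cite[Proposition 4.1]{Sal} is obtained from \eqref{eq:period} under the assumption that the constant term $\gamma_0(g)$ of $g.u_1$ is zero. The resulting formula \cite[Theorem A]{Sal} makes each coefficient a finite sum of rational functions of $\alpha_0$, $\alpha_1$ and their conjugates.

\begin{proposition}
We have $\gamma_0(g)=0$ if and only if $\alpha_1=0$. Moreover, no nonzero polynomial $P$ over $\mathbb C_p$ satisfies $P(a,\gamma_0(1+aS))=0$ for all $a\in\ZZ_p$.
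\end{proposition}
\begin{proof}
By \eqref{eq:log}, the series $\lambda_0(pX)$ and $\lambda_1(pX)/p$ have coefficients in $\ZZ_p$ which tend to zero, and they reduce modulo $p$ to $1$ and $X$. Hence $z$ maps each of $pW$ and $p\ZZ_p$ bijectively onto itself, and it fixes $0$. Setting $u_1=0$ in \eqref{eq:period} gives $z(\gamma_0(g))=p\alpha_1/\alpha_0$. This proves the first claim.

Suppose that $P$ exists. Divide it by a power of its first variable to obtain $P_1$ with $P_1(0,\cdot)\ne0$. Then $P_1(z(c)/p,c)=0$ for every nonzero $c\in p\ZZ_p$. For large $d$, the function $\lambda_0^dP_1(z/p,u_1)$ is analytic on the open unit disc. It has infinitely many zeros in a smaller closed disc, so it vanishes identically. Thus $P_1(0,c)=0$ at each of the infinitely many zeros $c$ of $\lambda_1$, a contradiction.
\end{proof}

So the assumption made in \cite{Sal} holds on the subgroup $W^\times$ and fails off it. The second claim explains why the exact coefficients in Theorem \ref{thmA} are $p$-adically convergent sums, which become finite only modulo a power of $p$.

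\appendix
\section{Examples of necklace trees}\label{app}

Write $P_i(T)$, $N_I(T;w)$ and $C_I(T)$ for the trees made by rules (P), (N) and (C).

\subsection*{Degree one} For any $A$ and $h$, the trees of degree one are the $P_i(L_s)$ with $i<h$ and $s+i\ge1$. They give the linear approximation
\[ g.u_j\equiv\frac1{\omega_0}\bigl(\pi\omega_j+u_1\omega_{j-1}^q+\dots+u_j\omega_0^{q^j}\bigr)\pmod{\mm^2}. \]
The first summand comes from the white tree $P_0(L_j)$. At height $2$ it is the leading part of the constant term discussed in Section \ref{sec:two}.

\subsection*{The first necklaces} Let $A=\ZZ_p$ and $\pi=p$, with $p$ odd. Let $h=2$ and $g=1+\omega S$, where $\omega^{p^2-1}=1$. There are two letters of degree one. The letter $a=P_1(L_0)$ is black with monomial $u_1$, and the letter $b=P_0(L_1)$ is white with monomial $p\omega$. The trees of position $0$ and degree at most $p+1$ are the following, where $w$ runs over the primitive necklaces of length $p$ in $a$ and $b$.
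\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
\text{tree}&\epsilon(T)m(T)&\text{degree}&\text{colour}\\ \hline
L_0&1&0&\text{black}\\
P_1(L_1)&\omega^pu_1&1&\text{black}\\
N_{()}(L_1;a)&-\omega u_1^p&p&\text{black}\\
N_{()}(L_1;b)&-p^p\omega^{p+1}&p&\text{black}\\
C_{(1)}(b)&-p^{p-1}\omega^pu_1&p&\text{white}\\
N_{(1)}(L_0;w)&-u_1\,m(w)&p+1&\text{black}\\
N_{(0)}(L_1;w)&-p\omega\,m(w)&p+1&\text{white}
\end{array}
\]
By Lemma \ref{lem:neck}, $p\sum_wm(w)=(u_1+p\omega)^p-u_1^p-(p\omega)^p$. Adding the rows therefore gives
\[ \frac{g.u}{u}\equiv1+\omega^pu_1-\frac{(u_1+p\omega)^{p+1}-u_1^{p+1}}{p}\pmod{\mm^{p+2}}. \]
The last fraction is integral only after cancellation. The table displays it as a sum of integral monomials, one for each tree.

\begin{thebibliography}{99}

\bibitem{Chai} C.-L. Chai, \emph{The group action on the closed fiber of the Lubin--Tate moduli space}, Duke Math. J. 82 (1996).

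\bibitem{Dav} A. Davis, \emph{A computation of the action of the Morava stabilizer group on the Lubin--Tate deformation ring}, arXiv:2201.08913.

\bibitem{DH} E. S. Devinatz and M. J. Hopkins, \emph{The action of the Morava stabilizer group on the Lubin--Tate moduli space of lifts}, Amer. J. Math. 117 (1995).

\bibitem{DH2} E. S. Devinatz and M. J. Hopkins, \emph{Homotopy fixed point spectra for closed subgroups of the Morava stabilizer groups}, Topology 43 (2004).

\bibitem{Dri} V. G. Drinfeld, \emph{Elliptic modules}, Mat. Sb. 94 (1974).

\bibitem{GH} B. H. Gross and M. J. Hopkins, \emph{Equivariant vector bundles on the Lubin--Tate moduli space}, Contemp. Math. 158 (1994).

\bibitem{Haz} M. Hazewinkel, \emph{Formal groups and applications}, Academic Press, 1978.

\bibitem{HKM} H.-W. Henn, N. Karamanov and M. Mahowald, \emph{The homotopy of the $K(2)$-local Moore spectrum at the prime $3$ revisited}, Math. Z. 275 (2013).

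\bibitem{Koh} J. Kohlhaase, \emph{On the Iwasawa theory of the Lubin--Tate moduli space}, Compos. Math. 149 (2013).

\bibitem{Lad} O. Lader, \emph{Une r\'esolution projective pour le second groupe de Morava pour $p\ge5$ et applications}, thesis, Universit\'e de Strasbourg, 2013.

\bibitem{LT} J. Lubin and J. Tate, \emph{Formal moduli for one-parameter formal Lie groups}, Bull. Soc. Math. France 94 (1966).

\bibitem{MR} N. Metropolis and G.-C. Rota, \emph{Witt vectors and the algebra of necklaces}, Adv. Math. 50 (1983).

\bibitem{PV} E. C. Peterson and P. VanKoughnett, \emph{$H^*M_1^1$ via Devinatz--Hopkins}, arXiv:2612.13530.

\bibitem{Sal} A. Salch, \emph{The action of the Morava stabilizer group on the coefficients of Morava $E$-theory at height $2$}, arXiv:2503.04686 (March 2025).

\bibitem{Wei} J. Weinstein, \emph{Good reduction of affinoids on the Lubin--Tate tower}, arXiv:1001.3226.

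\bibitem{Zink} T. Zink, \emph{The display of a formal $p$-divisible group}, Ast\'erisque 278 (2002).

\end{thebibliography}

\end{document}
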